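\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\setlist[enumerate,1]{label={\rm(}\emph{\alph*}{\rm)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{paragr}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\mysubsection[1]{\par\bigskip\noindent\textbf{#1}\par\nobreak\medskip}
\newcommand\oo{$\omega$\nobreakdash}
\newcommand\pdfoo{\texorpdfstring{$\omega$}{omega}}
\newcommand\ooCat{\omega\text{-}\mathcal{C}\mathit{at}}
\newcommand\Oplax{\omega\text{-}\mathbb{C}\mathsf{at}_{\mathrm{oplax}}}
\newcommand\Cart{\ooCat_{\mathrm{cart}}}
\newcommand\tr[2]{#1/#2}
\newcommand\trto[2]{#1/^{\mathrm{to}}#2}
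\newcommand\Dn[1]{\mathrm{D}_{#1}}
\newcommand\CG{\mathbb{C}}
\newcommand\cV{\mathcal{V}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\act{\triangleright}
\newcommand\comma{\mathbin{\downarrow}}
\newcommand\tod{\Rightarrow}
\newcommand\dual{\mathrm{o}}

\title{The comma construction for \pdfoo-categories is representable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18A25, 18D20, 18N30}
\keywords{Actions of monoidal categories, comma $\omega$-categories, Gray
$\omega$-categories, slices}

\begin{document}

\begin{abstract}
Ara and Guetta proved that the comma construction of strict \oo-categories is
a Gray \oo-functor on a product of two slice Gray \oo-categories. We give a
short proof of their theorem. The Gray tensor product acts on an ordinary
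category of cospans and $2$-squares. This action produces the two slices, and
it exhibits the comma construction as a representable functor, which is
therefore enriched. The existence of slices of an arbitrary Gray \oo-category
follows by a Yoneda argument.
\end{abstract}

\maketitle

\section*{Introduction}

\mysubsection{The starting point: the theorem of Ara and Guetta}

To a cospan $f \colon A \to C \leftarrow B \,{:}\, g$ of strict
\oo-categories, Ara and Maltsiniotis \cite{AMThmA} associated a comma
\oo-category $f \comma g$. It classifies $2$-squares
\[
  \begin{tikzcd}[column sep=1.5pc, row sep=1.2pc]
    & T \ar[dl, "a"'] \ar[dr, "b"] & \\
    A \ar[dr, "f"'] \ar[rr, phantom, "\overset{\lambda}{\Longrightarrow}"]
    & & B \ar[dl, "g"] \\
    & C &
  \end{tikzcd}
\]
in which $\lambda$ is an oplax transformation. Since oplax triangles over $C$
can be pasted to the two lower sides of such a square, $f \comma g$ is an
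ordinary functor of $f$ and~$g$. Ara and Maltsiniotis extended this functor to
$2$-cells \cite[Theorem~B.2.6]{AMThmA}.

The extension to all dimensions is due to Ara and Guetta \cite{AG}. It is
stated in terms of Gray \oo-categories, which are categories enriched over the
Gray tensor product~$\otimes$. The basic example, $\Oplax$, consists of
\oo-categories, \oo-functors and oplax transformations of all dimensions.

\begin{theorem*}[Ara--Guetta]
For every \oo-category $C$, the slices $\tr{\Oplax}{C}$ and
$\trto{\Oplax}{C}$ are Gray \oo-categories, and $(f,g) \mapsto f \comma g$
extends to a Gray \oo-functor
\[
  \tr{\Oplax}{C} \times \trto{\Oplax}{C} \longrightarrow \Oplax .
\]
\end{theorem*}

Their proof first organizes the cylinders in the homs of a Gray \oo-category
into a category internal to right modules. The laws of this structure are used
to check the axioms for the slices. The functor is then built on homs from a
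higher universal property of $f \comma g$, and a second computation shows that
it preserves composition. In this paper we obtain the same Gray \oo-categories
and the same Gray \oo-functor without these steps.

\mysubsection{From enrichments to actions}

When a monoidal category acts on an ordinary category $\cM$, the objects
$[m,n]$ representing the functors $X \mapsto \cM(X \act m, n)$ have an
associative composition, and $[m,-]$ is an enriched functor. We apply this
classical fact to one category $\cE$. Its objects are the \oo-categories
together with the cospans over $C$, and a morphism from $T$ to $(f,g)$ is a
$2$-square as above.

The unit $\Dn{0}$ of the Gray tensor product is terminal, so there are natural
projections $\pi \colon X \otimes A \to A$. Their naturality is enough to make
\[
  X \act T = X \otimes T, \qquad X \act (f,g) = (f\pi, g\pi)
\]
an action on $\cE$. The hom objects between cospans are those of the product
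of the two slices, and the universal property defining $f \comma g$ reads
\[
  f \comma g = [\Dn{0}, (f,g)] .
\]
So the comma construction is representable, and the theorem follows. The only
pastings involved are those needed for its ordinary functoriality.

Sections~\ref{sec:actions} and~\ref{sec:prelim} recall the classical fact and
the definitions, and the proof occupies Sections~\ref{sec:E}
and~\ref{sec:main}. In Section~\ref{sec:app} we deduce two other results
of~\cite{AG}: every Gray \oo-category has slices, and the comma construction
preserves strict transformations. We rely on no result of~\cite{AG}. What we
need about the Gray tensor product is stated in~\ref{par:gray}.

\mysubsection{Relation to earlier work}

The theorems, the definition of the slices and the formula for the Gray
\oo-functor all come from~\cite{AG}, and the pasting of triangles and squares
goes back to~\cite{AMThmA}. The passage from actions to enrichments is treated
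by Janelidze and Kelly~\cite{JK}. The idea of obtaining enriched functors from
ordinary functors compatible with tensors is due to Kock~\cite{Kock}; see
\cite{MU} for the non-symmetric case. The category $\cE$ is an instance of the
usual collage of a profunctor. Our contribution is the action on this collage
and the resulting description of the comma construction as a representable
functor.

For weak \oo-categories, Gepner and Heine \cite{GH1,GH2,GH3} have developed a
theory of Gray-enriched categories in which closed actions also appear. It
includes slices, commas (called oriented pullbacks) and a Gray-enriched
Grothendieck construction. For the two-variable theorem above, the only
earlier proof we know is that of~\cite{AG}.

\section{Preliminaries on actions}\label{sec:actions}

This section is standard (see \cite{JK}). We include the proof because our
monoidal category is not symmetric and only some hom objects will exist.

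\begin{paragr}\label{par:action}
Let $(\cV, \otimes, I)$ be a monoidal category. An \emph{action} of $\cV$ on a
category $\cM$ is a functor $\act \colon \cV \times \cM \to \cM$ with natural
isomorphisms
\[
  (Y \otimes X) \act m \simeq Y \act (X \act m)
  \quad\text{and}\quad
  I \act m \simeq m
\]
satisfying the pentagon and triangle axioms. As usual, we omit these
constraints, and those of $\cV$, from formulas.

A \emph{hom object} $[m,n]$ is an object of $\cV$ representing
$X \mapsto \cM(X \act m, n)$. Thus a morphism $x \colon X \to [m,n]$ amounts
to its \emph{transpose} $\bar{x} \colon X \act m \to n$. Provided the hom
objects involved exist, we define $j_m \colon I \to [m,m]$ and, for
$x \colon X \to [m,n]$ and $y \colon Y \to [n,p]$, a morphism
$y \ast x \colon Y \otimes X \to [m,p]$ by
\begin{equation}\label{eq:star}
  \overline{j_m} = 1_m,
  \qquad
  \overline{y \ast x} = \bar{y} \circ (Y \act \bar{x}) .
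\end{equation}
The second formula is natural in $X$ and $Y$. Hence
$y \ast x = \mu \circ (y \otimes x)$, where the \emph{composition morphism}
$\mu \colon [n,p] \otimes [m,n] \to [m,p]$ is $1 \ast 1$.
\end{paragr}

\begin{proposition}\label{prop:enrich}
Let $\cV$ act on $\cM$, and let $\cN$ be a class of objects of $\cM$ such that
$[n,n']$ exists for all $n$, $n'$ in $\cN$.
\begin{enumerate}
\item The morphisms $\mu$ and $j$ make $\cN$ into a $\cV$-category
  $\underline{\cN}$.
\item Suppose that the action of $\cV$ on itself by $\otimes$ has all hom
  objects. If $m$ is an object of $\cM$ such that $[m,n]$ exists for all $n$
  in $\cN$, then $n \mapsto [m,n]$ is a $\cV$-functor
  $F \colon \underline{\cN} \to \underline{\cV}$, given on homs by
  $\overline{Fy} = y \ast 1_{[m,n]}$ for $y \colon Y \to [n,n']$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:star}, the morphisms $j$ are units for $\ast$, and both
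$(z \ast y) \ast x$ and $z \ast (y \ast x)$, when defined, have transpose
$\bar{z} \circ (Z \act \bar{y}) \circ (Z \act Y \act \bar{x})$. Taking
identities for $x$, $y$, $z$ gives~(\emph{a}). For~(\emph{b}), define $F$ on
homs as the morphism with transpose $\mu$. Then
$\overline{Fj_n} = j_n \ast 1 = 1$ and
\[
  \overline{Fz \ast Fy}
  = (z \ast 1) \circ \big(Z \otimes (y \ast 1)\big)
  = z \ast (y \ast 1)
  = (z \ast y) \ast 1
  = \overline{F(z \ast y)} . \qedhere
\]
\end{proof}

\section{Preliminaries on comma \pdfoo-categories and slices}
\label{sec:prelim}

We now define the terms of the theorem. All \oo-categories and \oo-functors
are strict.

\begin{paragr}\label{par:gray}
The category $\ooCat$ of small \oo-categories is complete. The oplax Gray
tensor product $\otimes$ is a biclosed monoidal structure on it, whose unit is
the terminal \oo-category $\Dn{0}$ \cite[Theorem~A.15]{AMJoint}. The total
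dual $X \mapsto X^\dual$, which reverses all cells, is a monoidal involution
\cite[Proposition~A.22]{AMJoint}. This last fact only serves in
Remark~\ref{rem:compare}, to compare definitions.

Tensoring $X \to \Dn{0}$ with $A$ gives a projection, natural in $X$ and $A$,
which we always write
\[
  \pi \colon X \otimes A \to A .
\]

A \emph{Gray \oo-category} is a category $\CG$ enriched in
$(\ooCat, \otimes, \Dn{0})$, and a \emph{Gray \oo-functor} is an enriched
functor. We write $\CG(a,b)$ for the homs, $j_a$ for the units and $\mu$ for
the composition, and we again set $y \ast x = \mu \circ (y \otimes x)$. The
action of $\ooCat$ on itself has all hom objects $[A,B]$, and the resulting
Gray \oo-category is $\Oplax$.
\end{paragr}

\begin{paragr}\label{par:oplax}
Let $\cO(A,B)$ be the category formed by the objects and $1$-cells of $[A,B]$.
Its objects are the \oo-functors $A \to B$, and its arrows
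$\alpha \colon u \tod v$ are the \emph{oplax transformations}. Such an arrow
is an \oo-functor $\Dn{1} \otimes A \to B$, where $\Dn{k}$ denotes the free
\oo-category on a $k$-cell. We write $\beta \cdot \alpha$ for composition in
$\cO(A,B)$.

For $h \colon A' \to A$, we write $\alpha h$ for the whiskering
$\alpha \circ (\Dn{1} \otimes h)$. Since $[-,B]$ is a functor, so is
$\cO(-,B)$, which means that
\begin{equation}\label{eq:whisker}
  (\beta \cdot \alpha) h = \beta h \cdot \alpha h, \qquad
  1_u h = 1_{uh}, \qquad
  (\alpha h) k = \alpha (hk), \qquad
  \alpha 1_A = \alpha .
\end{equation}
The isomorphism $[X,[A,B]] \simeq [X \otimes A, B]$ shows that transposition
is an isomorphism of categories, natural in $X$,
\begin{equation}\label{eq:transp}
  \cO(X, [A,B]) \simeq \cO(X \otimes A, B) .
\end{equation}
\end{paragr}

\begin{paragr}\label{par:comma}
A \emph{cospan} $(f,g)$ over $C$ is a pair of \oo-functors $f \colon A \to C$
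and $g \colon B \to C$. A \emph{$2$-square} from $T$ to $(f,g)$ is a triple
\[
  (a \colon T \to A,\ \lambda \colon fa \tod gb,\ b \colon T \to B) .
\]
Let $\Gamma$ be the right adjoint of $\Dn{1} \otimes -$. An oplax
transformation between \oo-functors $T \to C$ is then an \oo-functor
$T \to \Gamma C$. So the $2$-squares from $T$ to $(f,g)$ correspond, naturally
in $T$, to the \oo-functors from $T$ to the \emph{comma \oo-category}
\[
  f \comma g = A \times_C \Gamma C \times_C B .
\]
We denote the universal $2$-square by $(p_1, \gamma, p_2)$.
\end{paragr}

\begin{paragr}\label{par:slices}
Let $c$ be an object of a Gray \oo-category $\CG$. We recall the data of the
two slices of $\CG$ over $c$. That their compositions are well defined and
satisfy the axioms is part of what will be proved.

Two conventions are needed. A $1$-cell $f \colon a \to c$ is viewed as an
\oo-functor $\Dn{0} \to \CG(a,c)$, and $f_X$ denotes its composite with
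$X \to \Dn{0}$. If $\alpha \colon y \tod y'$ is an arrow of $\cO(Y, \CG(b,c))$
and $x \colon X \to \CG(a,b)$ is an \oo-functor, then
$\alpha \ast x \colon \Dn{1} \otimes Y \otimes X \to \CG(a,c)$ is viewed as an
oplax transformation $y \ast x \tod y' \ast x$.

The objects of $\tr{\CG}{c}$ are the $1$-cells $f \colon a \to c$. The hom
from $f$ to $f' \colon a' \to c$ is the comma \oo-category of
\[
  \CG(a,a') \xrightarrow{\ f' \ast 1\ } \CG(a,c) \xleftarrow{\ f\ } \Dn{0} .
\]
An \oo-functor from $X$ to this hom is therefore a pair
\[
  (u \colon X \to \CG(a,a'),\ \alpha \colon f' \ast u \tod f_X) .
\]
The unit of $f$ is $(j_a, 1_f)$. If $(u',\alpha')$ is an \oo-functor from $Y$
to the hom from $f'$ to $f''$, composition is given by
\begin{equation}\label{eq:left}
  (u', \alpha') \ast (u, \alpha)
  = \big(u' \ast u,\ \alpha\pi \cdot (\alpha' \ast u)\big),
  \qquad\text{where } \pi \colon Y \otimes X \to X .
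\end{equation}

The slice $\trto{\CG}{c}$ has the same objects, and the oplax transformations
go the other way. Its hom from $g \colon b \to c$ to $g' \colon b' \to c$ is
$g \comma (g' \ast 1)$, and an \oo-functor from $X$ to it is a pair
\[
  (\beta \colon g_X \tod g' \ast v,\ v \colon X \to \CG(b,b')) .
\]
The unit of $g$ is $(1_g, j_b)$, and composition is given by
\begin{equation}\label{eq:right}
  (\beta', v') \ast (\beta, v)
  = \big((\beta' \ast v) \cdot \beta\pi,\ v' \ast v\big) .
\end{equation}
\end{paragr}

\begin{remark}\label{rem:compare}
These are the definitions of \cite[4.8 and 4.18]{AG} in different notation.
There, oplax transformations are regarded as \oo-functors into
$\Gamma\CG(a,c)$, their composition is written $\ast_c$, and $\pi$ is left
implicit in formulas. In place of $\alpha' \ast u$ one finds
$\alpha' \ast_r u$, where $\ast_r$ is the structure map of the composite of
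the enriched functors $\CG(-,c)$ and~$\Gamma$. As the internal hom $\Gamma$
acts by postcomposition, $\ast_r$ is adjoint to
\[
  \Dn{1} \otimes \Gamma\CG(a',c) \otimes \CG(a,a')
  \xrightarrow{\ \mathrm{ev} \otimes 1\ }
  \CG(a',c) \otimes \CG(a,a')
  \xrightarrow{\ \mu\ }
  \CG(a,c) ,
\]
so the two expressions denote the same oplax transformation.

The second slice is defined there as
$(\tr{\CG^{\mathrm{to}}}{c})^{\mathrm{to}}$, where ``$\mathrm{to}$'' replaces
each hom by its total dual. The total dual is monoidal, and it sends $\Dn{1}$
to a copy of itself with source and target exchanged. It therefore identifies
$\cO(X^\dual, Z^\dual)$ with the opposite of the category $\cO(X,Z)$,
compatibly with $\ast$, $\pi$ and whiskering. So this conjugation reverses the
oplax transformations and the order in which they are composed, and turns
\eqref{eq:left} into~\eqref{eq:right}.
\end{remark}

\section{The category of cospans and \texorpdfstring{$2$}{2}-squares}
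\label{sec:E}

Fix an \oo-category $C$. The categories constructed in this section are
ordinary ones.

\begin{paragr}\label{par:E}
Let $\cL$ and $\cR$ have as objects the \oo-functors with target $C$. A
morphism from $f \colon A \to C$ to $f' \colon A' \to C$ in $\cL$, and a
morphism from $g \colon B \to C$ to $g' \colon B' \to C$ in~$\cR$, are
respectively pairs
\[
  (u \colon A \to A',\ \alpha \colon f'u \tod f)
  \quad\text{and}\quad
  (\beta \colon g \tod g'v,\ v \colon B \to B') .
\]
They compose by
\[
  (u',\alpha') \circ (u,\alpha) = (u'u,\ \alpha \cdot \alpha' u),
  \qquad
  (\beta',v') \circ (\beta,v) = (\beta' v \cdot \beta,\ v'v) .
\]
The objects of $\cL \times \cR$ are the cospans over $C$.

We obtain $\cE$ from the disjoint union of $\ooCat$ and $\cL \times \cR$ by
adding, as morphisms from an \oo-category $T$ to a cospan $(f,g)$, the
$2$-squares from $T$ to $(f,g)$. There are no morphisms in the other
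direction. The new composites are
\begin{align*}
  (a,\lambda,b) \circ h &= (ah,\ \lambda h,\ bh), \\
  (u,\alpha,\beta,v) \circ (a,\lambda,b)
    &= (ua,\ \beta b \cdot \lambda \cdot \alpha a,\ vb),
\end{align*}
the second being the pasting of
\[
  \begin{tikzcd}[column sep=3pc, row sep=0.9pc]
    & T \ar[dl, "a"'] \ar[dr, "b"] & \\
    A \ar[dd, "u"'] \ar[dr, "f", ""{name=F, below}]
      \ar[rr, phantom, "\overset{\lambda}{\Longrightarrow}"]
    & & B \ar[dd, "v"] \ar[dl, "g"', ""{name=G, below}] \\
    & C & \\
    A' \ar[ur, "f'"'] & & B' \ar[ul, "g'"]
    \ar[from=4-1, to=F, Rightarrow, shorten <=3mm, shorten >=1mm, "\alpha"]
    \ar[from=G, to=4-3, Rightarrow, shorten <=1mm, shorten >=3mm, "\beta"]
  \end{tikzcd}
\]
\end{paragr}

\begin{proposition}
With these compositions, $\cL$, $\cR$ and $\cE$ are categories.
\end{proposition}

\begin{proof}
We use only \eqref{eq:whisker}. The identities are the tuples of identities.
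Both bracketings of three morphisms give
$(u''u'u,\ \alpha \cdot \alpha'u \cdot \alpha''u'u)$ in $\cL$, and
$(\beta''v'v \cdot \beta'v \cdot \beta,\ v''v'v)$ in $\cR$. For a $2$-square
followed by two morphisms of cospans, both give
\[
  (u'ua,\ \beta'vb \cdot \beta b \cdot \lambda \cdot \alpha a \cdot \alpha'ua,
  \ v'vb) .
\]
In the remaining cases the first morphism is an \oo-functor $h$, and both
bracketings precompose every term with $h$.
\end{proof}

\begin{proposition}\label{prop:action}
The monoidal category $(\ooCat, \otimes, \Dn{0})$ acts on $\cE$ by
\begin{gather*}
  X \act T = X \otimes T, \qquad
  X \act h = X \otimes h, \qquad
  X \act (f,g) = (f\pi, g\pi), \\
  X \act (a,\lambda,b) = (X \otimes a,\ \lambda\pi,\ X \otimes b), \\
  X \act (u,\alpha,\beta,v)
    = (X \otimes u,\ \alpha\pi,\ \beta\pi,\ X \otimes v) .
\end{gather*}
On cospans, this is the product of an action on $\cL$ and an action on $\cR$.
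\end{proposition}

\begin{proof}
Let $L$ be any endofunctor of $\ooCat$ equipped with a natural transformation
$\pi \colon L \to \mathrm{id}$, and read the formulas with $L$ in place of
$X \otimes -$. If $\xi$ is an object or an arrow of $\cO(A,C)$ and $h$ is an
\oo-functor with target $A$, the naturality of $\pi$ gives
\[
  (\xi h)\pi = (\xi\pi)(Lh) .
\]
For objects $\xi$, this says that $\lambda\pi$, $\alpha\pi$ and $\beta\pi$
have the required sources and targets. For arrows, together with
\eqref{eq:whisker}, it gives
\[
  (\beta b \cdot \lambda \cdot \alpha a)\pi
  = (\beta\pi)(Lb) \cdot \lambda\pi \cdot (\alpha\pi)(La),
\]
and likewise for $\lambda h$, $\alpha \cdot \alpha'u$ and
$\beta'v \cdot \beta$. So composites are preserved, as are identities, and we
get an endofunctor $\tilde{L}$ of $\cE$.

Let $(L',\pi')$ be another such pair, and let $\theta \colon L \to L'$ be a
natural transformation with $\pi'\theta = \pi$. Then the morphisms $\theta_T$
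and $(\theta_A, 1, 1, \theta_B)$ form a natural transformation
$\tilde{L} \to \tilde{L}'$. Indeed, at a $2$-square and at a morphism of
cospans, both paths of the naturality square are equal to
\[
  (\theta_A \circ La,\ \lambda\pi,\ \theta_B \circ Lb)
  \quad\text{and}\quad
  (\theta_{A'} \circ Lu,\ \alpha\pi,\ \beta\pi,\ \theta_{B'} \circ Lv)
\]
respectively.

Since $\Dn{0}$ is terminal, we may take for $\theta$ the transformation
$k \otimes -$, for any $k \colon X \to X'$, and also the constraints
$(Y \otimes X) \otimes - \simeq Y \otimes (X \otimes -)$ and
$\Dn{0} \otimes - \simeq \mathrm{id}$, whose targets carry the projections
$\pi\pi$ and $1$. This defines $k \act -$ and the constraints of the action.
Functoriality and naturality in the variables $X$, $Y$, as well as the
pentagon and triangle axioms, are equalities between morphisms all of whose
oplax transformations are identities. They hold because they hold in $\ooCat$.
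Finally, on cospans, all these data are defined separately on the two factors.
\end{proof}

\section{Gray functorialities of the comma construction}\label{sec:main}

It remains to read off the hom objects of these actions.

\begin{proposition}\label{prop:slices}
The actions on $\cL$ and $\cR$ have all hom objects, and
\[
  \underline{\cL} = \tr{\Oplax}{C},
  \qquad
  \underline{\cR} = \trto{\Oplax}{C} .
\]
In particular, these two slices are Gray \oo-categories.
\end{proposition}

\begin{proof}
An \oo-functor from $X$ to the hom of $\tr{\Oplax}{C}$ from $f$ to $f'$ is a
pair $(u \colon X \to [A,A'],\ \alpha \colon f' \ast u \tod f_X)$. By
\eqref{eq:transp}, it corresponds naturally in $X$ to a pair
\[
  (\bar{u} \colon X \otimes A \to A',\ \bar{\alpha} \colon f'\bar{u} \tod f\pi),
\]
that is, to a morphism $X \act f \to f'$ of $\cL$. So this hom is $[f,f']$,
and the unit $(j_A, 1_f)$ transposes to the identity of $f$. The three terms
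on the right of \eqref{eq:left} have transposes
\begin{equation}\label{eq:dictionary}
  \overline{u' \ast u} = \bar{u}'(Y \otimes \bar{u}), \qquad
  \overline{\alpha' \ast u} = \bar{\alpha}'(Y \otimes \bar{u}), \qquad
  \overline{\alpha\pi} = \bar{\alpha}\pi .
\end{equation}
The first two equalities are the definition \eqref{eq:star} of composition in
$\Oplax$, applied with $Y$ and with $\Dn{1} \otimes Y$. The third is the
naturality of \eqref{eq:transp}. Since \eqref{eq:transp} is an isomorphism of
categories, the right-hand side of \eqref{eq:left} is well defined and has
transpose
\[
  \big(\bar{u}'(Y \otimes \bar{u}),\
    \bar{\alpha}\pi \cdot \bar{\alpha}'(Y \otimes \bar{u})\big)
  = (\bar{u}', \bar{\alpha}') \circ \big(Y \act (\bar{u}, \bar{\alpha})\big) .
\]
By \eqref{eq:star}, this is the composition of $\underline{\cL}$, which is a
Gray \oo-category by Proposition~\ref{prop:enrich}(\emph{a}). In the same way,
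the pairs $(\beta, v)$ transpose to the morphisms $X \act g \to g'$ of $\cR$,
and \eqref{eq:right} transposes to
$(\bar{\beta}', \bar{v}') \circ (Y \act (\bar{\beta}, \bar{v}))$.
\end{proof}

\begin{theorem}\label{thm:main}
For every \oo-category $C$, the assignment $(f,g) \mapsto f \comma g$ extends
to a Gray \oo-functor
\[
  [\Dn{0}, -] \colon
  \tr{\Oplax}{C} \times \trto{\Oplax}{C} \longrightarrow \Oplax .
\]
On homs, in transposed form, it sends
$(u,\alpha,\beta,v) \colon X \act (f,g) \to (f',g')$ to the \oo-functor
$X \otimes (f \comma g) \to f' \comma g'$ corresponding to the $2$-square
\begin{equation}\label{eq:formula}
  \big(u(X \otimes p_1),\ \
  \beta(X \otimes p_2) \cdot \gamma\pi \cdot \alpha(X \otimes p_1),\ \
  v(X \otimes p_2)\big) .
\end{equation}
\end{theorem}

\begin{proof}
Let $\cN$ be the class of cospans in $\cE$. We have
\[
  \cE\big(X \act (f,g), (f',g')\big)
  = \cL(X \act f, f') \times \cR(X \act g, g') ,
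\]
so the hom object from $(f,g)$ to $(f',g')$ is $[f,f'] \times [g,g']$, with
units and composition computed componentwise. Thus $\underline{\cN}$ is the
product $\underline{\cL} \times \underline{\cR}$, which is the product of the
two slices by Proposition~\ref{prop:slices}.

Since $X \act \Dn{0} \simeq X$, the set $\cE(X \act \Dn{0}, (f,g))$ is the set
of $2$-squares from $X$ to $(f,g)$. By~\ref{par:comma}, this means that
\[
  [\Dn{0}, (f,g)] = f \comma g ,
\]
the identity of $f \comma g$ having transpose $(p_1, \gamma, p_2)$. Now apply
Proposition~\ref{prop:enrich}(\emph{b}) with $m = \Dn{0}$. By \eqref{eq:star},
the resulting Gray \oo-functor sends $(u,\alpha,\beta,v)$ to
$(u,\alpha,\beta,v) \circ (X \act (p_1,\gamma,p_2))$, which
is~\eqref{eq:formula}.
\end{proof}

\begin{remark}
Taking $X = \Dn{k}$ gives the effect on the $k$-cells of the homs. By
\eqref{eq:dictionary} and Remark~\ref{rem:compare}, formula
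\eqref{eq:formula} is then the transpose of the formula
\[
  \big(u \ast_0 p_1,\
  (\beta \ast_r p_2) \ast_c \gamma \ast_c (\alpha \ast_r p_1),\
  v \ast_0 p_2\big)
\]
of \cite[5.2]{AG}, where $\ast_0$ is our $\ast$. So $[\Dn{0},-]$ is exactly
the Gray \oo-functor of \cite[Theorem~5.3]{AG}. The outer entries of
\eqref{eq:formula} also show that $p_1$ and $p_2$ are enriched natural
transformations.
\end{remark}

\section{Applications: general slices and strict functorialities}
\label{sec:app}

Theorem~\ref{thm:main} only involves slices of $\Oplax$. The general case
\cite[Theorem~4.9]{AG} reduces to this one.

\begin{theorem}
For every object $c$ of a Gray \oo-category $\CG$, the data
of~\ref{par:slices} define Gray \oo-categories $\tr{\CG}{c}$ and
$\trto{\CG}{c}$.
\end{theorem}

\begin{proof}
For either slice we must show, in this order, that the two oplax
transformations in \eqref{eq:left} or \eqref{eq:right} are composable, that
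their composite has the required source and target, that the formula is
natural in $X$ and $Y$, and that the unit and associativity laws hold. Each
assertion concerns a chain of objects of the slice; let $a \to c$ be the first
of them. The assertion then consists of equalities between \oo-functors, or
between oplax transformations, with values in homs of the form $\CG(a,b)$.

Consider the representable Gray \oo-functor
$F = \CG(a,-) \colon \CG \to \Oplax$. Postcomposing with $F$ on homs preserves
$\ast$ and $j$, as well as sources, targets, identities, composition and
whiskering of oplax transformations. It therefore sends each of our equalities
to the corresponding one for the slice of $\Oplax$ over $Fc$, which holds by
Proposition~\ref{prop:slices}. But
\[
  F \colon \CG(a,b) \to [\CG(a,a), \CG(a,b)]
\]
is a monomorphism, since evaluation at $j_a$ is a retraction of it. So the
equalities hold in~$\CG$.
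\end{proof}

\begin{paragr}
Let $q \colon X \otimes A \to X \times A$ be the \oo-functor induced by
$A \to \Dn{0}$ and $X \to \Dn{0}$. It is natural, and
$\mathrm{pr}_2\, q = \pi$. Through $q$, the cartesian enrichment $\Cart$ of
$\ooCat$ is a Gray \oo-category, and precomposing transposes with $q$ gives a
Gray \oo-functor $\Cart \to \Oplax$. Call a cell of $\Oplax$, or of one of its
slices, \emph{strict} if it comes from $\Cart$, or from the corresponding
slice of $\Cart$. The following statement is the strict functoriality on these
slices proved in \cite[Proposition~6.6]{AG}.
\end{paragr}

\begin{proposition}
The Gray \oo-functor of Theorem~\ref{thm:main} sends pairs of strict cells to
strict cells.
\end{proposition}

\begin{proof}
Let $X = \Dn{k}$. A $k$-cell of a hom of $\tr{\Cart}{C}$ consists of
$u_0 \colon X \times A \to A'$ and an \oo-functor
$\alpha_1 \colon (\Dn{1} \otimes X) \times A \to C$ restricting to $f'u_0$ and
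$f\,\mathrm{pr}_2$ at the two ends of $\Dn{1}$. Put
\[
  \varphi = (\Dn{1} \otimes \mathrm{pr}_1,\ \mathrm{pr}_2\,\pi) \colon
  \Dn{1} \otimes (X \times A) \to (\Dn{1} \otimes X) \times A .
\]
Then $\alpha_0 = \alpha_1 \circ \varphi$ is an oplax transformation
$f'u_0 \tod f\,\mathrm{pr}_2$. As $\varphi \circ (\Dn{1} \otimes q) = q$, the
associated strict cell has transpose $(u_0 q, \alpha_0 q)$. Likewise, a strict
cell of the other slice has transpose $(\beta_0 q, v_0 q)$ with
$\beta_0 \colon g\,\mathrm{pr}_2 \tod g'v_0$. By the naturality of $q$, the
$2$-square \eqref{eq:formula} is then the composite in $\cE$
\[
  (u_0, \alpha_0, \beta_0, v_0) \circ
  (X \times p_1,\ \gamma\,\mathrm{pr}_2,\ X \times p_2) \circ q .
\]
Hence the \oo-functor $X \otimes (f \comma g) \to f' \comma g'$ factors
through $q$, as required.
\end{proof}

\end{document}
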